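\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Mult}{Mult}

\title[A Beurling theorem by comparison of kernels]{The Beurling--Lax--Halmos theorem for complete Nevanlinna--Pick factors by comparison of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a simpler proof of the Beurling--Lax--Halmos theorem of Clou\^atre, Hartz and Schillo.
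  It rests on the Schur product theorem and on the fact that a positive contraction with range in a
  closed subspace is dominated by the projection onto that subspace.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Beurling, Lax and Halmos, the shift-invariant subspaces of a vector-valued Hardy space
are the ranges of isometric multipliers. If partial isometries are allowed, this description persists in
the Drury--Arveson space \cite{Arveson00} and, as McCullough and Trent showed \cite{MT00}, in complete
Nevanlinna--Pick spaces in general. If the multiplier may also act between two different spaces, then
Bergman spaces and many others can be included; see Ball and Bolotnikov \cite{BB13} and Sarkar
\cite{Sarkar16}. Clou\^atre, Hartz and Schillo \cite{CHS20} unified these results in a theorem about
kernels with a complete Nevanlinna--Pick factor. This note gives a simpler proof of their theorem in its
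full generality.

We first fix notation. Let $X$ be a set and $\cE$ a Hilbert space. A function
$L: X \times X \to \cB(\cE)$ is a \emph{kernel}, written $L \ge 0$, if the scalar matrix
$[\langle L(x_i,x_j)\xi_j,\xi_i\rangle]$ is positive semi-definite for every finite choice of points
$x_i \in X$ and vectors $\xi_i \in \cE$. We write $L_1 \le L_2$ if $L_2 - L_1 \ge 0$.
The Schur product theorem says that the entrywise product of two positive semi-definite matrices is
positive semi-definite. Hence multiplication by a scalar kernel preserves this order.

The Hilbert function space of a scalar kernel $k$ is denoted by $\cH_k$ and its multiplier algebra by
$\Mult(\cH_k)$, and we put $k_w = k(\cdot,w)$. We view $\cH_k \otimes \cE$ as a space of $\cE$-valued
functions. Given a second scalar kernel $s$, a subspace $\cM \subset \cH_k \otimes \cE$ is
\emph{$\Mult(\cH_s)$-invariant} if $\varphi \cM \subset \cM$ for every $\varphi \in \Mult(\cH_s)$.
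A \emph{partially isometric multiplier} from $\cH_s \otimes \cF$ to $\cH_k \otimes \cE$ is a function
$\Phi: X \to \cB(\cF,\cE)$ for which $M_\Phi: F \mapsto \Phi F$ is a partial isometry between these spaces.
Finally, $s$ is a \emph{normalized complete Nevanlinna--Pick kernel} if $s_{x_0} = 1$ for some
$x_0 \in X$, $s$ has no zeros, and
\[
  u := 1 - 1/s \ge 0.
\]
This is the description from \cite{AM00}, which is also the one used in \cite{CHS20}.

\begin{thm}[Clou\^atre--Hartz--Schillo]
  \label{thm:main}
  Suppose that $k$ is a scalar kernel on a set $X$, that $s$ is a normalized complete Nevanlinna--Pick
  kernel on $X$, and that $k/s \ge 0$. For any Hilbert space $\cE$ and any non-zero closed subspace
  $\cM \subset \cH_k \otimes \cE$, the following conditions are equivalent.
  \begin{enumerate}[label=\normalfont{(\roman*)}]
    \item $\cM$ is $\Mult(\cH_s)$-invariant.
    \item $\cM = \Phi \cdot (\cH_s \otimes \cF)$ for some Hilbert space $\cF$ and some partially
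      isometric multiplier $\Phi$ from $\cH_s \otimes \cF$ to $\cH_k \otimes \cE$.
  \end{enumerate}
\end{thm}

As \cite{CHS20} makes clear, the substance of the theorem is that the reproducing kernel $k^{\cM}$ of an
invariant subspace satisfies $k^{\cM}/s \ge 0$. The earlier proofs known to us all obtain this from a
contractive operator-valued multiplier. The shortest is that of \cite{CHS20}, which follows the scalar
case in \cite[Proposition 2.4]{AHMR18}. One factors $u(z,w) = b(z)b(w)^*$ through an auxiliary Hilbert
space $\cL$, shows that the row $b$ is a contractive multiplier for both $\cH_s$ and $\cH_k$, tensors it
with $I_{\cE}$, checks that the result maps $\cM \otimes \cL$ into $\cM$, and translates back to kernels.
This takes three applications of the positivity criterion for operator-valued multipliers.
The proof of McCullough and Trent for $k=s$, outlined in \cite[Section 1]{GRS02}, uses the completely
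positive map defined by the same row. Recently, Luo, McCullough and Tsikalas \cite{LMT26} characterized,
under regularity assumptions, all pairs of kernels for which such a theorem holds. One form of their
criterion again represents $1/s$ by means of a contractive operator-valued multiplier.

We replace the row, its ampliation and its restriction by one chain of inequalities:
\[
  0 \le u k^{\cM} \le u k I_{\cE} \le k I_{\cE}.
\]
By invariance, the kernel functions of $u k^{\cM}$ lie in $\cM$. But $k^{\cM}$ is the \emph{largest}
kernel below $k I_{\cE}$ whose kernel functions lie in $\cM$. Therefore $u k^{\cM} \le k^{\cM}$, which
says that $k^{\cM}/s \ge 0$.

The details are in Section \ref{sec:proofs}. Apart from basic Hilbert space theory, they use only the
Schur product theorem for matrices, and the only operator-valued multiplier that occurs is $\Phi$ itself.
The maximality of $k^{\cM}$ is a classical fact, and the passage from $k^{\cM}/s \ge 0$ to $\Phi$ is the
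usual one from \cite{MT00,GRS02,CHS20}. Our contribution is to apply maximality to the kernel $u k^{\cM}$.

The earlier argument uses that $\cM$ is invariant under every entry of $b$. Ours applies the multiplier
$u_w$ only to the kernel functions at the same point $w$, and so it gives slightly more.

\begin{cor}
  \label{cor:test}
  Conditions {\rm (i)} and {\rm (ii)} of Theorem {\rm \ref{thm:main}} hold if and only if
  $k^{\cM}(\cdot,w)\xi / s_w \in \cM$ for all $w \in X$ and $\xi \in \cE$.
\end{cor}

We also shorten the proof of the following result of \cite{CHS20}, which is derived there with the help
of Leech's theorem. The case $k=s$ was conjectured in \cite{MT00} and proved by Arias \cite{Arias04}.

\begin{cor}
  \label{cor:nested}
  Let $\cM$ and $\Phi$ be as in Theorem {\rm \ref{thm:main} (ii)}, and let $\cN \subset \cM$ be a non-zero
  closed $\Mult(\cH_s)$-invariant subspace. Then there is a partially isometric multiplier $\Gamma$ from
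  some space $\cH_s \otimes \cG$ to $\cH_s \otimes \cF$ such that $\Phi\Gamma$ is a partially isometric
  multiplier with range $\cN$.
\end{cor}

Section \ref{sec:further} comments on the scope of the method.

\section{Proofs and consequences}
\label{sec:proofs}

\subsection{Two lemmas}

Let $E_z: \cH_k \otimes \cE \to \cE$ be evaluation at $z \in X$. Then $E_z E_w^* = k(z,w) I_{\cE}$, and the
vectors $E_w^* \xi = k_w \otimes \xi$ span a dense subspace. If $P$ is the orthogonal projection onto a
closed subspace $\cM \subset \cH_k \otimes \cE$, then the reproducing kernel of $\cM$ is
\[
  k^{\cM}(z,w) = E_z P E_w^*.
\]
The functions $k^{\cM}(\cdot,w)\xi = P E_w^* \xi$ span a dense subspace of $\cM$, and
$0 \le k^{\cM} \le k I_{\cE}$ because $0 \le P \le I$.

The first lemma is the maximality property mentioned above. It is a form of Aronszajn's inclusion theorem
\cite{Aronszajn50}. For a use of maximal kernels in function theory on the polydisc, see Knese
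\cite{Knese09}.

\begin{lem}
  \label{lem:max}
  Suppose that $0 \le L \le k I_{\cE}$ and that $L(\cdot,w)\xi \in \cM$ for all $w \in X$ and
  $\xi \in \cE$. Then $L(z,w) = E_z A E_w^*$ for an operator $A$ with $0 \le A \le P$.
  In particular, $L \le k^{\cM}$.
\end{lem}

\begin{proof}
  By $0 \le L \le k I_{\cE}$ and the Cauchy--Schwarz inequality, the assignment
  $(E_w^*\xi, E_z^*\eta) \mapsto \langle L(z,w)\xi,\eta\rangle$ extends to a well-defined positive
  sesquilinear form of norm at most one on $\cH_k \otimes \cE$. Thus $L(z,w) = E_z A E_w^*$ with
  $0 \le A \le I$. Since $A E_w^* \xi = L(\cdot,w)\xi \in \cM$, we have $A = PA$. As $A$ is self-adjoint,
  $A = PAP \le P$.
\end{proof}

The second lemma, which is also well known, supplies the scalar multipliers to which invariance will be
applied.

\begin{lem}
  \label{lem:scalar}
  For every $a \in X$, the function $u_a = 1 - 1/s_a$ belongs to $\Mult(\cH_s)$.
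\end{lem}

\begin{proof}
  Since $u(a,a) = 1 - 1/s(a,a) < 1$, the Cauchy--Schwarz inequality for $u$ shows that the kernel
  $v(z,w) = u_a(z)\overline{u_a(w)}$ satisfies $v \le u$. Hence $vs \le us = s - 1 \le s$.
  This means that $s_w \mapsto \overline{u_a(w)} s_w$ extends to a contraction on $\cH_s$.
  Its adjoint is multiplication by $u_a$.
\end{proof}

\subsection{The Beurling--Lax--Halmos theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  (ii) $\Rightarrow$ (i) holds because $\varphi \cdot \Phi F = \Phi \cdot (\varphi F)$.

  (i) $\Rightarrow$ (ii). By invariance and Lemma \ref{lem:scalar},
  \begin{equation}
    \label{eqn:columns}
    u_w \, k^{\cM}(\cdot,w)\xi \in \cM \quad (w \in X,\ \xi \in \cE).
  \end{equation}
  By the Schur product theorem and the hypothesis $k - uk = k/s \ge 0$,
  \[
    0 \le u k^{\cM} \le u k I_{\cE} \le k I_{\cE}.
  \]
  So Lemma \ref{lem:max} gives $(u k^{\cM})(z,w) = E_z A E_w^*$ with $A \le P$.

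  Put $\cF = \cH_k \otimes \cE$ and $\Phi(z) = E_z (P - A)^{1/2}$. Then
  \[
    s(z,w)\, \Phi(z)\Phi(w)^* = s(z,w) \bigl(1 - u(z,w)\bigr) k^{\cM}(z,w) = k^{\cM}(z,w).
  \]
  Thus $k^{\cM}(\cdot,w)\xi \mapsto s_w \otimes \Phi(w)^*\xi$ preserves inner products, and it extends to
  an isometry $V: \cM \to \cH_s \otimes \cF$. For $F \in \cH_s \otimes \cF$, $w \in X$ and $\xi \in \cE$,
  \[
    \langle (V^*F)(w), \xi \rangle = \langle F, s_w \otimes \Phi(w)^*\xi \rangle
    = \langle \Phi(w)F(w), \xi \rangle.
  \]
  Hence $M_\Phi = V^*$ is a partial isometry with range $\cM$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
  Since $1/s_w = 1 - u_w$, the stated condition is equivalent to \eqref{eqn:columns}.
  We have just deduced \eqref{eqn:columns} from (i), and (ii) from \eqref{eqn:columns}.
\end{proof}

\subsection{Nested invariant subspaces}

To factor through $\Phi$, it suffices to apply the theorem to a preimage.

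\begin{proof}[Proof of Corollary \ref{cor:nested}]
  The subspace $\cL = \{F \in \cH_s \otimes \cF : \Phi F \in \cN\}$ is non-zero, closed and
  $\Mult(\cH_s)$-invariant. Theorem \ref{thm:main} with $k = s$ gives a multiplier $\Gamma$ such that
  $M_\Gamma M_\Gamma^*$ is the projection $P_{\cL}$ onto $\cL$. The operator
  \[
    Q = M_{\Phi\Gamma} M_{\Phi\Gamma}^* = M_\Phi P_{\cL} M_\Phi^*
  \]
  is self-adjoint with range in $\cN$, so it vanishes on $\cN^\perp$. If $f \in \cN$, then
  $M_\Phi M_\Phi^* f = f$, so $M_\Phi^* f \in \cL$ and $Qf = f$. Thus $Q$ is the projection onto $\cN$.
\end{proof}

\section{Discussion of the method}
\label{sec:further}

The proof of Theorem \ref{thm:main} does not use the normalization point $x_0$, and it needs no
separability. Moreover, the comparison step uses only that multiplication by $u$ preserves order.
Let $\Theta$ be any order-preserving map of the set of $\cB(\cE)$-valued kernels into itself with
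$\Theta(k I_{\cE}) \le k I_{\cE}$. If the kernel functions of $\Theta(k^{\cM})$ lie in $\cM$, then
Lemma \ref{lem:max} gives $\Theta(k^{\cM}) \le k^{\cM}$. For positive linear maps on operator algebras,
the corresponding principle is the familiar link between invariant faces and sub- or superharmonic
projections; see for example \cite[Section 2]{RZ14}.

In this generality there may be no row contraction to restrict. For example, let $k$ be the Szeg\H{o}
kernel, let $\cE = \bC$, and set $\Theta(L)(z,w) = z\overline{w}\, L(\overline{w},\overline{z})$.
This map preserves order, and $\Theta(k) = k - 1 \le k$. On operators it acts as
$A \mapsto M_z A^{t} M_z^*$, where $A^t$ is the transpose in the monomial basis. It is therefore not
completely positive, and so not of the form $A \mapsto \sum_n T_n A T_n^*$. Thus the comparison argument
needs only positivity where the earlier proofs use complete positivity.

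The argument does rely on $1 - 1/s \ge 0$, and we make no claim about the more general pairs of kernels
treated in \cite{LMT26}.

\end{document}
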